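\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\title[Certifying the identifiability of ternary forms]{Certifying the identifiability of ternary forms almost up to the generic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

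\begin{document}

\begin{abstract}
The generic rank of ternary forms of degree $d$ is asymptotic to $d^2/6$, while the known polynomial time criteria for the uniqueness of a Waring decomposition stop at length $d^2/8+O(d)$. For every $\varepsilon>0$ we give a deterministic polynomial time test for decompositions with integer entries and length $r\le(1-\varepsilon)d^2/6$. When the test succeeds, the decomposition is minimal and unique over $\C$, the border rank is $r$, and the form is a smooth point of the $r$-th secant variety. On random decompositions, and on random perturbations of arbitrary ones, the test succeeds with probability tending to $1$ as $d$ grows. It works by reduction modulo $p^2$, for a prime $p$ proportional to $d$, which splits the problem into $p^2$ problems of bounded size.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with proving that a given Waring decomposition
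$$T=\lambda_1L_1^d+\dots+\lambda_rL_r^d$$
of a complex ternary form is the shortest one, and the only one of its length. In that case $r$ is the \emph{rank} of $T$, and $T$ is called \emph{identifiable}. In statistics and signal processing the linear forms $L_i$ are the parameters of a model, and identifiability says that the data determine them (see e.g. \cite{AMR}).

For general forms the answer is known. If $d\geq5$, the generic rank is $r_d=\lceil(d+1)(d+2)/6\rceil$ by \cite{AH}, and if $d\ge7$ a general form of rank $r<r_d$ is identifiable by \cite{COV1}. These results do not apply to a \emph{specific} form. Elimination theory decides the question for any given $T$, but the known bounds on its cost are exponential in $r$. Chiantini, Ottaviani and Vannieuwenhoven \cite{COV2} proposed to look for criteria which never give a false answer and are conclusive for most decompositions.

The classical criteria come from catalecticant matrices \cite{IK} and from Kruskal's theorem \cite{Kr}. They were extended by means of vector bundles \cite{OO}, reshaping \cite{COV2} and Hilbert functions \cite{Ba,MO,AC1}. For instance, for $d=2m$ the criterion of Angelini and Chiantini \cite[Theorem 3.1]{AC1} covers the range $r\le\binom{m+2}2-2$. Border rank in Kruskal's range is treated in \cite{BL}, while the recent algorithms of \cite{KMW,SLK} concern tensors of small order in many variables. To our knowledge, for ternary forms every criterion with a proven polynomial cost stops at
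$$r=d^2/8+O(d),$$
the size of the largest square catalecticant. This is three quarters of the generic rank.

Angelini and Chiantini showed that, beyond their bound, the span of $r$ general powers contains non-redundant decompositions which are not unique. Hence a criterion has to examine the coefficients $\lambda_i$. They introduced a method of this kind, based on liaison and intended for all subgeneric ranks, and they worked it out in degrees $8$ and $9$ \cite{AC1,AC2}. Each degree requires its own analysis, and no polynomial bound on the cost is known. At the end of \cite{AC1} they also asked for an algorithm which guarantees that a form is a smooth point of a secant variety of the Veronese surface. There one must exclude limits of decompositions as well.

We solve both problems asymptotically, for almost all decompositions with integer entries. Our main result, Theorem \ref{main}, can be summarized as follows.

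\smallskip
{\it Fix $\varepsilon>0$. There is a deterministic polynomial time test for decompositions with (Gaussian) integer entries and length $r\le(1-\varepsilon)d^2/6$. If it accepts, then $T$ is identifiable over $\C$, it has rank and border rank $r$, and it is a smooth point of the $r$-th secant variety. If the entries are random integers in intervals of length $H$, then for large $d$ it accepts with probability at least $1-d^4/H-\exp(-\kappa d^2)$, where $\kappa>0$ depends only on $\varepsilon$.}
\smallskip

The constant $1/6$ cannot be improved. The result is asymptotic, in that the degrees for which we prove it are very large (Remark \ref{limits}).

The test is simple to describe. Let $A$ be the set of points of the plane which correspond to the $L_i$'s. We fix a large constant $t$ and take a prime $p$ close to $d/t$. Each of the $p^2$ residue classes modulo $p$ contains on average at most $(1-\varepsilon)t^2/6$ points of $A$. Their second $p$-adic digits, together with their coefficients, describe a decomposition of a form of degree $t$ over $\F_p$. We check that most of these small decompositions are general, and we compute the rank of one Terracini matrix.

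The difficulty lies in proving that this suffices. A second decomposition of $T$ need not respect the residue classes, and its coefficients may be $p$-adically very large, so that it has no useful reduction. We replace it by the rank two bundle given by the Serre construction, in which the $\lambda_i$'s appear as residues, as in Griffiths and Harris \cite{GH}. Then we choose an integral model of the bundle and of its section by maximizing a volume. This step is modelled on Langton's semistable reduction \cite{La} and on the Kempf--Ness theorem \cite{KN}. Finally, we count sections in two different degrees, globally and class by class, and the counts turn out to be incompatible. The same reduction, performed over a field of power series, takes care of limits of decompositions.

The paper is organized in the following way. Section \ref{prel} fixes the notation and collects what we need on Hilbert functions and on the Cayley--Bacharach property. It also introduces \emph{rivals}, which generalize second decompositions. In Section \ref{spec} we study how rivals specialize, and we deduce a criterion for smoothness. Section \ref{beyond} contains the passage from the residue classes to the whole decomposition. In Section \ref{random} we state the algorithm and estimate its probability of success.

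\section{Preliminaries}\label{prel}

\subsection{Notation}
Let $\kk$ be an algebraically closed field, of any characteristic. We denote by $P_n$ the space of polynomials of degree at most $n$ in $x,y$, with $P_n=0$ for $n<0$. We identify it with the space of forms of degree $n$ in $x,y,z$. Common factors of elements of $P_n$ are always meant as factors of forms. Thus:
\begin{equation}\label{divide}
\text{if $J\subset P_m$ has no common factor, $\varphi\in\kk(x,y)$, $\varphi J\subset P_{m+i}$, then $\varphi\in P_i$.}
\end{equation}
For a real number $n$ put $N(n)=(n+1)(n+2)/2$. We have
\begin{gather}
N(m)+N(i)=2N\big(\tfrac{m+i}2\big)+\tfrac14(m-i)^2,\label{N1}\\
N(n-c)+N(n-D+c)=N(n)+N(n-D)-c(D-c),\label{N2}\\
2N(n)-2N(n-u)\ge un\qquad(0\le u\le n).\label{N3}
\end{gather}

A \emph{weighted set} $(A,\lambda)$ is a finite set $A\subset\kk^2\subset\Pj^2$ with nonzero scalars $\lambda_a$, $a\in A$. Over $\C$ it defines the form
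\begin{equation}\label{T}
T=\sum_{a\in A}\lambda_a(a_1x+a_2y+z)^d,
\end{equation}
which we identify, by apolarity, with the functional $G\mapsto\sum\lambda_aG(a)$ on $P_d$. The secant variety $\sigma_r\subset P_d^*$ is the closure of the set of forms of rank at most $r$. The \emph{border rank} of $T$ is the least $r$ with $T\in\sigma_r$.

\subsection{The Hilbert function for finite schemes in $\Pj^2$}
For a finite scheme $Z$ we write $\ell(Z)$ for its length, $h_Z$ for its Hilbert function, and $2Z$ for the scheme defined by the ideal sheaf $\cI_Z^2$. We say that $Z$ is \emph{independent in degree $n$} if $h_Z(n)=\ell(Z)$. This property passes to subschemes and to higher degrees. It implies that a curve of degree $c$ meets $Z$ in a scheme of length at most $c(n+1)$. In particular:
\begin{equation}\label{oncurve}
\parbox{0.82\textwidth}{if $A$ is reduced and $2A$ is independent in degree $n$, then a curve of degree $c$ contains at most $c(n+1)/2$ points of $A$.}
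\end{equation}
By \cite{AH}, if $A\subset\C^2$ is general, $n\ge5$ and $3\ell(A)\le N(n)$, then $2A$ is independent in degree $n$.

\begin{prop}\label{base}
Let $J\subset P_m$, $m\ge1$, be a subspace of codimension $h$ with no common factor. Then its base scheme $W$ satisfies $\ell(W)\le h+2h^2/m^2$.
\end{prop}
\begin{proof}
The first difference $\Delta$ of $h_W$ is the Hilbert function of the quotient of the ring of binary forms by the restriction of the ideal of $W$ to a general line. So $\Delta(i)=i+1$ in an initial range, and afterwards $\Delta$ does not increase. With $b=\Delta(m)$ we get $h\ge h_W(m)\ge\sum_{i=0}^m\min\{i+1,b\}\ge bm/2$.

In degrees $i\ge m$ the restricted ideal has no base points. A proper base point free space of binary forms gains at least two dimensions when it is multiplied by the linear forms. Hence $\Delta$ decreases strictly from degree $m$ on, until it vanishes. Thus $\ell(W)\le h_W(m)+b^2/2$.
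\end{proof}

\subsection{The Cayley--Bacharach property and the Serre construction}
We use the Cayley--Bacharach theorem in the following form (see \cite{EGH,Ku}). Write $\Jac(G_1,G_2)$ for the Jacobian determinant with respect to $x,y$.

\begin{thm}\label{CB}
Let $Y$ be the complete intersection of two coprime forms $G_1,G_2\in P_m$. There is a functional $\Res$ on $H^0(\cO_Y(2m-3))$ with the following properties. For every $i$ it induces a perfect pairing between $H^0(\cO_Y(i))$ and $H^0(\cO_Y(2m-3-i))$, in which the images of $P_i$ and $P_{2m-3-i}$ are the annihilators of each other. Its component at a reduced point $a\in\kk^2$ of $Y$ is $G\mapsto G(a)/\Jac(G_1,G_2)(a)$.
\end{thm}

\begin{defn}
A \emph{relation of degree $n$} is a pair $(Z,\omega)$, where $Z\subset\Pj^2$ is a finite scheme, possibly empty, and $\omega$ is a functional on $H^0(\cO_Z(n))$ which vanishes on $P_n$ and does not factor through a proper subscheme. At a reduced point $a\in\kk^2$ of $Z$ we write the component of $\omega$ as $G\mapsto\omega_aG(a)$.
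\end{defn}

The functional $\omega$ generates the dual module of $\cO_Z$. So $Z$ is Gorenstein and, having codimension two, it is a local complete intersection. Any functional on a finite scheme which vanishes on $P_n$ defines a relation on the smallest subscheme through which it factors.

\begin{defn}
Let $(A,\lambda)$ be a weighted set and $D\ge9$. A \emph{$D$-rival} of $(A,\lambda)$ is a triple $\rho=(C,Z,\omega)$, where $C$ is a nonzero form of degree $c<D/3$ and $(Z,\omega)$ is a relation of degree $D-2c-3$. We put
\begin{align*}
A_\rho&=\{a\in A:\ a\in Z\text{ or }C(a)=0\},\\
A'_\rho&=\{a\in A:\ a\text{ is a reduced point of $Z$ and }\omega_a=\lambda_aC(a)^2\}.
\end{align*}
The \emph{excess} of $\rho$ is
$$e(\rho)=c(D-c)+\ell(Z)-\ell(A'_\rho)-\ell(A_\rho).$$
The rival is \emph{trivial} if $c=0$ and $Z=\emptyset$.
\end{defn}

\begin{exa}
Suppose that the form \eqref{T} has a second decomposition, on a set $B$ with $\ell(B)\le\ell(A)$. The difference of the two decompositions is a relation of degree $d$. With $C=1$ it gives a nontrivial $(d+3)$-rival such that $A\setminus B\subset A'_\rho$, so its excess is at most $0$. The complete intersections of type $(4,7)$ studied in \cite[Section 4]{AC1} are of this kind. Rivals with $c>0$ will appear as limits.
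\end{exa}

\begin{nota}
Put $\F=\kk(x,y)$ and let $[\ ,\ ]$ be the determinant on $\F^2$. A \emph{line} in $\F^2$ is an $\F$-subspace of dimension one. For a $\kk$-subspace $M\subset\F^2$ and a vector $s\in\F^2$ such that $[M,s]$ and $[M,M]$ consist of polynomials, we consider two conditions at a point $a\in\kk^2$:
\begin{itemize}
\item $V(a)$: $[Q,s](a)=0$ for all $Q\in M$;
\item $R(a,\lambda)$: $V(a)$ holds and $[Q,Q'](a)=\lambda\Jac([Q,s],[Q',s])(a)$ for all $Q,Q'\in M$.
\end{itemize}
\end{nota}

The next statement is the Serre construction, combined with the description of residues in \cite{GH}. We include a proof, since we need the exact formula.

\begin{prop}\label{serre}
For every $D$-rival $\rho=(C,Z,\omega)$ there is a vector bundle $\cE$ in an exact sequence
$$0\to\cO(2c-D)\to\cE\to\cI_Z\to0,$$
together with an identification of its generic fibre with $\F^2$ and a nonzero vector $s\in\F^2$, such that the spaces $M_n=H^0(\cE(n-c))\subset\F^2$ satisfy:
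\begin{itemize}
\item[1.] $P_iM_n\subset M_{n+i}$ and $[M_n,M_{n'}]\subset P_{n+n'-D}$;
\item[2.] $[M_n,s]=C\cdot H^0(\cI_Z(n-c))\subset P_n$ and $M_n\cap\F s\cong P_{n+c-D}$;
\item[3.] $V(a)$ holds for $a\in A_\rho$, and $R(a,\lambda_a)$ holds for $a\in A'_\rho$.
\end{itemize}
\end{prop}
\begin{proof}
Put $D'=D-2c$. Take two general forms $G_1,G_2$ of large degree $m$ through $Z$. They are coprime, and transversal at the reduced points of $Z$. Let $Y$ be their intersection. By Theorem \ref{CB}, $\omega=\Res(\Gamma\,\cdot\,)$ for some $\Gamma\in P_{2m-D'}$, and $\cI_Z=\cI_Y:\Gamma$. Let $\cE$ be the kernel of
$$(\Gamma,G_1,G_2):\ \cO\oplus\cO(m-D')^{2}\to\cO(2m-D').$$
It is reflexive, hence locally free. The first projection maps it onto $\cI_Z$, with kernel $\cO(-D')s_0$, where $s_0=(0,G_2,-G_1)$.

For sections $Q=(G,U)$ and $Q'=(G',U')$, the pair $GU'-G'U$ is a syzygy of $G_1,G_2$. We define the bracket by $GU'-G'U=[Q,Q']\,(G_2,-G_1)$, and we put $s=Cs_0$. Then $[Q,s_0]=G$. This gives 1, 2 and $V(a)$.

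At a point $a\in A'_\rho$ we have $\Gamma(a)\neq0$, and the sections $Q_1=(G_1,-\Gamma,0)$, $Q_2=(G_2,0,-\Gamma)$ form a local basis. Both sides of $R(a,\lambda_a)$ are alternating forms on the fibre of $\cE$ at $a$. They agree on $Q_1,Q_2$, because $[Q_1,Q_2]=\Gamma$ and $\Gamma(a)=\omega_a\Jac(G_1,G_2)(a)=\lambda_a\Jac(CG_1,CG_2)(a)$.
\end{proof}

We also need to count relations. The first part of the following result is a variant of the tangent space computations in \cite{IK}.

\begin{prop}\label{count}
Let $\kk=\C$.
\begin{itemize}
\item[1.] The relations $(Z,\omega)$ of degree $n$ with $\ell(Z)=l$ and $h_{2Z}(n)=h$ form a family of dimension at most $3l-h$.
\item[2.] If $(Z,\omega)$ is a relation of degree $n$ and $H^0(\cI_Z^2(i))\ne0$ for some $i\le n$, then the support of $Z$ lies on a curve of degree at most $i/2$.
\end{itemize}
\end{prop}
\begin{proof}
1. The pairs formed by a scheme $Z$ of length $l$ and any functional $\omega$ on $H^0(\cO_Z(n))$ form a vector bundle over the Hilbert scheme. It is smooth of dimension $3l$ by \cite{Fo}. Each $F\in P_n$ defines on it the function $\omega(F)$, which vanishes on relations. Suppose that its differential is zero at a relation. Varying $\omega$ we get $F\in\cI_Z$. Varying $Z$ we get $\omega(\phi(F))=0$ for all $\phi\in\operatorname{Hom}(\cI_Z/\cI_Z^2,\cO_Z)$. Since $\phi$ can be multiplied by any function and $\omega$ is a generator, $\phi(F)=0$ for all $\phi$. As $\cI_Z/\cI_Z^2$ is locally free on $Z$, we get $F\in\cI_Z^2$. So these functions have at least $h$ independent differentials.

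2. Write a nonzero $F\in H^0(\cI_Z^2(i))$ as $F_1F_2^2$, with $F_1$ squarefree. Let $\mathfrak a$ be the adjoint ideal of the curve $F_1$ \cite[9.3.48]{Laz}. It defines a finite scheme, which is independent in all degrees $\ge\deg F_1-2$. Take a common log resolution of $F_1$ and $\cI_Z$, with relative canonical divisor $\sum k_EE$. A local section $G$ of $\mathfrak a$ has $\operatorname{ord}_EG\ge\operatorname{ord}_EF_1-k_E$ for every exceptional curve $E$. Therefore
$$\operatorname{ord}_E(F_2^2G)\ge\operatorname{ord}_EF-k_E\ge2\operatorname{ord}_E\cI_Z-k_E.$$
So $F_2^2\mathfrak a$ lies in the multiplier ideal of $\cI_Z^2$, which is contained in $\cI_Z$ by Skoda's theorem \cite[9.6.21]{Laz}. The functional $\omega(F_2^2\,\cdot\,)$ thus factors through the scheme defined by $\mathfrak a$. It vanishes on the forms of degree $n-2\deg F_2\ge\deg F_1$, so it is zero. Hence $F_2^2\in\cI_Z$.
\end{proof}

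\section{The specialization of a rival}\label{spec}

The formulas of Proposition \ref{serre} survive specialization, even when the bundle degenerates. We first show how to recover a rival from these formulas alone.

\begin{prop}\label{local}
Let $D\ge9$ and $n\ge20D$. Let $(A,\lambda)$ be a weighted set, and let $A_1,A_2\subset A$ and $A_0\subset\kk^2\setminus A$ be disjoint sets, with $A\cup A_0$ independent in degree $D$. Let $s\in\F^2$, and let $M\subset\F^2$ be a finite dimensional $\kk$-space such that
$$[M,s]\subset P_n,\qquad[M,M]\subset P_{2n-D}.$$
Assume $R(a,0)$ on $A_0$, $R(a,\lambda_a)$ on $A_1$ and $V(a)$ on $A_2$. Let $\mu\le\dim M$ be an integer such that
\begin{equation}\label{stab}
\mu\le2\dim M/(M\cap L)\quad\text{for every line $L$ containing $s$.}
\end{equation}
Put $\delta=N(n)+N(n-D)-\mu$ and $\eta=32D^4/n^2$. Then one of the following holds.
\begin{itemize}
\item[(a)] $\delta\ge\frac29D^2+\ell(A_0)+\ell(A_1)-\eta$.
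\item[(b)] There is a $D$-rival $\rho=(C,Z,\omega)$ of $(A,\lambda)$ with
$$\delta\ge\ell(A_0)+2\ell(A_1)+\ell(A_2)+e(\rho)-\eta.$$
Moreover $[M,s]=C\cdot J$, where $J\subset P_{n-c}$ has no common factor and codimension at most $\delta$. At each point of $A_1\setminus A_\rho$, the elements of $[M,s]$ vanish on a common scheme of length $2$.
\end{itemize}
\end{prop}
\begin{proof}
Since $\ell(A_0)+\ell(A_1)\le N(D)\le D^2$, we may assume $\delta\le2D^2$. In particular $\mu>0$. Put $n_1=n-D/2\ge19D$, so that $N(n)+N(n-D)=2N(n_1)+D^2/4$.

\smallskip
\emph{Case $s\ne0$.} By \eqref{stab}, $[M,s]\neq0$. Write $[M,s]=C\cdot J$, where $C$ is a form of degree $c$ and $J\subset P_m$, $m=n-c$, has no common factor. If $c\ge2D/3$, then \eqref{stab} and \eqref{N3} give $\delta\ge2N(n_1)-2N(n_1-D/6)\geq Dn_1/6>2D^2$. So $c<2D/3$.

Let $h$ be the codimension of $J$ and $W$ its base scheme. Put $s_0=s/C$. If $\varphi s_0\in M$, then $\varphi J\subset[M,M]$, so $\varphi\in P_{n+c-D}$ by \eqref{divide}. Let $b$ be the number of points $a\in A_0\cup A_1$ outside $W$. At such a point $C(a)=0$, so the Jacobians in condition $R$ vanish. Hence $[M,M]$ vanishes at $a$, and $\varphi(a)=0$. It follows that $\dim M\le N(n-c)-h+N(n+c-D)-b$. By \eqref{N2} we get $\delta\ge c(D-c)+h+b$. Thus $h\le\delta\le 2D^2$, and Proposition \ref{base} yields
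\begin{equation}\label{dW}
\delta\ge c(D-c)+\ell(W)+b-\eta.
\end{equation}
If $c\ge D/3$, this implies (a). So assume $c<D/3$.

Take general $Q_1,Q_2\in M$, and put $G_i=[Q_i,s_0]\in J$ and $\Gamma=[Q_1,Q_2]$. The forms $G_1,G_2$ are coprime. Their intersection $Y$ coincides with $W$ at every point of $W$ where $W$ is a local complete intersection. By Theorem \ref{CB}, the functional $\Res(\Gamma\,\cdot\,)$ defines a relation $(Z,\omega)$ of degree $D-2c-3$, with $\cI_Z=\cI_Y:\Gamma$. Put $\rho=(C,Z,\omega)$. The identity
$$\Gamma\,[Q,s_0]=[Q,Q_2]\,G_1+[Q_1,Q]\,G_2$$
shows that $Z\subset W$.

For $a\in A\cup A_0$ let $\nu(a)$ be the contribution of $a$ to $\ell(W)-\ell(Z)+b$. Consider first a point $a\in A_0\cup A_1$.

If $\Gamma(a)\ne0$, condition $R$ shows that $a\in A_1$, that $C(a)\ne0$, that $a$ is a reduced point of $Y$, and that $\Gamma(a)=\lambda_aC(a)^2\Jac(G_1,G_2)(a)$. Hence $a\in A'_\rho\subset A_\rho$.

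If $\Gamma(a)=0$, then $\nu(a)\ge1$. Otherwise $a\in W$ and $W=Z$ at $a$. Then $W$ is a local complete intersection at $a$, so $Y=Z$ there, and this forces $\Gamma(a)\ne0$. If in addition $a\in A_1\setminus A_\rho$, then $a\in W$ and $\Jac(G_1,G_2)(a)=0$. So $W$ is not reduced at $a$, and $\nu(a)\ge2$.

Finally, a point $a\in A_2\setminus A_\rho$ lies in $W$ and not in $Z$, so $\nu(a)\ge1$. Adding up, we find
$$\ell(W)-\ell(Z)+b+\ell(A'_\rho)+\ell(A_\rho)\ge\ell(A_0)+2\ell(A_1)+\ell(A_2).$$
Together with \eqref{dW}, this proves (b).

\smallskip
\emph{Case $s=0$.} Now \eqref{stab} holds for all lines, so $M$ spans $\F^2$. Moreover $[M,M]$ vanishes on $A_0\cup A_1$. Let $\cM$ be the $\cO_{\Pj^2}$-submodule of the constant sheaf $\F^2$ generated by $M$, and let $\cF$ be its double dual. It is a bundle of degree $2n-D-\gamma$, where $\gamma$ is the degree of the greatest common divisor $X$ of $[M,M]\subset P_{2n-D}$. Take the largest $i$ such that $H^0(\cF(-i))\ne0$. Then $i\geq0$ and there is an exact sequence
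$$0\to\cO(i)\to\cF\to\cI_Z(m)\to0,\qquad m+i=2n_1-\gamma,$$
with $Z$ finite. The image $J\subset P_m$ of $M$ has a finite base scheme $W\supset Z$. Let $h$ be its codimension and put $g=m-i$. From $\dim M\le N(m)-h+N(i)$ and \eqref{N1}, \eqref{N3} we get
\begin{equation}\label{dg}
\delta\ge D^2/4+\gamma n_1/2-g^2/4+h.
\end{equation}

If $g>0$, the maximality of $i$ gives $H^0(\cI_Z(g-1))=0$. So both $h$ and $\ell(Z)$ are at least $g^2/2$, and \eqref{dg} gives $\gamma<D/4$ and $g<3D$. If $g\le0$, then \eqref{stab} gives $\delta\ge2N(n_1)-2N(m)\ge(\gamma+|g|)n_1/2$, so $\gamma+|g|<D/4$. In both cases
$$m,i\ge n/2,\qquad \ell(Z)-g^2/4\ge-D^2/64,\qquad h\le\max\{2\delta,\delta+g^2/4\}\le4D^2 .$$

Let $b$ be the number of points of $A_0\cup A_1$ at which $M\cap H^0(\cO(i))$ vanishes. As $i\ge D$, we may add $b$ to the right side of \eqref{dg}. Take a point $a\in A_0\cup A_1$ which is not counted by $b$ and has $X(a)\ne0$. Then $\cO(i)_a\subset\cM_a\ne\cF_a$, so $W\ne Z$ at $a$. Therefore
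$$\ell(W)+b\ge\ell(Z)+\ell(A_0)+\ell(A_1)-\gamma(D+1).$$
If $h\le2D^2$, Proposition \ref{base} gives $h\ge\ell(W)-\eta$. If $h>2D^2$, then $g>0$ by \eqref{dg}, so $m\ge n-D$. If moreover $h\le3D^2$, then again $2h^2/m^2\le\eta$. In these cases we obtain
$$\delta\ge\tfrac{15}{64}D^2+\ell(A_0)+\ell(A_1)-\eta,$$
which implies (a). If $h>3D^2$, then \eqref{dg} gives $\delta\ge h/2>\frac32D^2$, which also implies (a).
\end{proof}

Next we construct specializations which satisfy \eqref{stab}.

\begin{nota}\label{lattices}
Let $K$ be an algebraically closed, spherically complete, non-archimedean field, with $|K^*|=\mathbb R_{>0}$ and residue field $\kk$. Both $\C((\tau))$ and $\mathbb Q_p$ have extensions of this kind, the former with residue field $\C$ \cite{Po}. Every ultrametric norm on a finite dimensional $K$-space has an orthonormal basis. Such bases are exactly the lifts of bases of the reduction of the unit ball (see e.g. \cite{BE}).

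Fix finitely many systems of affine coordinates $(x_v,y_v)$ on $K^2$. Let $|\cdot|_v$ be the Gauss norm of $K(x,y)$ in the coordinates $x_v,y_v$, and let $\cO_v$ be its valuation ring. The residue field is $\F_v=\kk(x_v,y_v)$. A \emph{lattice at $v$} is a module $\Lambda_v=\cO_v\mathbf e_1+\cO_v\mathbf e_2\subset K(x,y)^2$ with $[\mathbf e_1,\mathbf e_2]=1$. It is the unit ball of a norm $\|\cdot\|_v$, and the reduction map $\Lambda_v\to\F_v^2$ preserves brackets.

Given a lattice at each $v$ and a finite dimensional $K$-space $V\subset K(x,y)^2$, let $\overline V\subset\bigoplus_v\F_v^2$ be the image of $V\cap\bigcap_v\Lambda_v$, and let $\overline V_v$ be its projection to $\F_v^2$. We have $\dim_\kk\overline V=\dim_KV$. We regard $\F_v^2$ as a summand of the direct sum.
\end{nota}

\begin{prop}\label{langton}
Let $0\ne s\in K(x,y)^2$, and let $V\neq0$ be a finite dimensional $K$-subspace with $\dim V\le2\dim[V,s]$. Then there are lattices $\Lambda_v$ containing $s$ such that, for every $v$ and every line $L\subset\F_v^2$ which contains the reduction of $s$,
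$$\dim(\overline V\cap L)\le\dim\overline V_v/(\overline V_v\cap L).$$
\end{prop}
\begin{proof}
The norms on $V$ form a complete metric space for the distance given by the supremum of $\big|\log\|Q\|-\log\|Q\|'\big|$. Fix a determinant on $V$. The volume of a norm is $\vol=\log|\det(Q_i)|$, where $(Q_i)$ is an orthonormal basis. For any basis we have Hadamard's inequality
\begin{equation}\label{had}
\vol\ge\log|\det(Q_i)|-\textstyle\sum_i\log\|Q_i\|.
\end{equation}
It shows that the volume is continuous. It also shows that, on passing to a smaller norm, the volume grows at least by the distance between the two norms.

Call a norm \emph{admissible} if $|[Q,Q']|_v\le\|Q\|\|Q'\|$ and $|[Q,s]|_v\le\|Q\|$ for all $Q,Q'\in V$ and all $v$. The admissible norms form a nonempty closed set, on which the volume is bounded above. Indeed, fix $v$ and let $\varrho\in(0,1]$ be the maximum of $|[Q,s]|_v$ on the unit ball. Choose an orthonormal basis $\varphi_1s,\dots,\varphi_{n_0}s,Q_1,\dots,Q_{n_1}$, where $n_1=\dim[V,s]\ge n_0$. Then $|\varphi_i|_v\le1/\varrho$ and $|[Q_i,s]|_v\le\varrho$. These functions lie in fixed finite dimensional spaces, so $\vol\le\mathrm{const}+(n_1-n_0)\log\varrho\le\mathrm{const}$.

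By Ekeland's variational principle \cite{Ek}, there is an admissible norm $\|\cdot\|$ such that
\begin{equation}\label{ek}
\text{any admissible norm at distance $\theta$ from it has volume at most $\vol+\theta/2$.}
\end{equation}
An orthonormal basis of $\|\cdot\|$, together with $s$, generates a free $\cO_v$-module on which the bracket takes values in $\cO_v$. This module is contained in a lattice $\Lambda_v$. The norm $\max_v\|\cdot\|_v$ is admissible and not larger than $\|\cdot\|$. By \eqref{ek}, the two norms are equal.

Now fix $v$ and $L$. Choose the basis of $\Lambda_v$ so that $\mathbf e_1$ reduces into $L$. Replace it by $\varpi^{-1}\mathbf e_1,\varpi\mathbf e_2$, where $\log|\varpi|=-\theta<0$. For small $\theta$ the new lattice still contains $s$. So we obtain an admissible norm, at distance at most $\theta$ from the old one.

Let $U_1=\overline V\cap L$, and let $U_2\supset U_1$ be the space of elements of $\overline V$ whose $v$-component lies in $L$. Lift a basis of $\overline V$ adapted to $U_1\subset U_2$. For small $\theta$, the logarithm of the new norm is $-\theta$ on the vectors coming from $U_1$. It is at most $0$ on those coming from $U_2$, and at most $\theta$ on the others. By \eqref{had} the volume grows at least by $\theta(\dim U_1-\dim\overline V/U_2)$. By \eqref{ek}, the integer in parentheses is not positive.
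\end{proof}

As a first application, we show that rivals control the limits of decompositions too.

\begin{thm}\label{smooth}
Let $d\ge6$, and let $(A,\lambda)$ be a weighted set of $r\le d^2/6$ points of $\C^2$, with $2A$ independent in degree $d$. Assume that every nontrivial $(d+3)$-rival has positive excess. Then the form \eqref{T} is identifiable, it has rank and border rank $r$, and it is a smooth point of $\sigma_r$.
\end{thm}
\begin{proof}
Let $\Sigma\subset\operatorname{Sym}^r(\Pj^2)\times P_d^*$ be the closure of the set of pairs $(B,T')$, where $B$ is a set of $r$ points independent in degree $d$ and $T'$ is a combination of evaluations at $B$. The variety $\Sigma$ is irreducible, and it maps properly onto $\sigma_r$. We will prove that $(A,T)$ is its only point over $T$.

This suffices. Any decomposition of $T$ of length $r$ gives a point over $T$, and if $T\in\sigma_{r-1}$ there are infinitely many such points. Near $(A,T)$, the variety $\Sigma$ is a vector bundle over a smooth base. The differential of $\Sigma\to P_d^*$ is injective there, because $2A$ is independent. By properness, the map is then a closed immersion over a neighbourhood of $T$.

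Let $(B_0,T)\in\Sigma$. Enlarge $A$ to a set $A\sqcup A_0\subset\C^2$ whose evaluations form a basis of $P_d^*$. Choose an arc $(B,T')\in\Sigma(\C[[\tau]])$ centred at $(B_0,T)$, whose generic point satisfies the following open conditions:
\begin{itemize}
\item $B$ consists of $r$ independent points, outside $A\cup A_0$;
\item the coefficients of $T'$ on $B$ are nonzero;
\item the coordinates $\lambda'_a$ of $T'$ in the basis $A\cup A_0$ are nonzero.
\end{itemize}
Note that $\lambda'_a$ reduces to $\lambda_a$ on $A$ and to $0$ on $A_0$.

Extend $\C((\tau))$ to a field $K$ as in Notation \ref{lattices}. The two expressions of $T'$ give a relation of degree $d$ on $Z=A\cup A_0\cup B$. Apply Proposition \ref{serre} to it, with $C=1$, $D=d+3$ and the weighted set $(A\cup A_0,\lambda')$. For very large $n$, apply Proposition \ref{langton} to $V=M_n$, with the single coordinate system $(x,y)$. The reductions $M=\overline V$ and $\bar s$ satisfy the hypotheses of Proposition \ref{local}, with $A_1=A$ and $\mu=\dim M$. Here $\delta=\ell(Z)=\ell(A_0)+2r$ and $\eta<1$.

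Case (a) would give $r>\frac29D^2-1>d^2/6$. So we are in case (b), with a rival of excess at most $0$, which must be trivial. Thus $[M,\bar s]$ has codimension at most $\ell(Z)$ in $P_n$, and it vanishes on a scheme of length $2$ at each $a\in A$. By dimension, $[M,\bar s]$ is the whole reduction of $H^0(\cI_Z(n))$.

Suppose that some $a\in A$ is not in $B_0$. Then a product $G$ of linear forms with integral coefficients vanishes on $Z\setminus\{a\}$ and is a unit at $a$. The reductions of $(x-a_1)G$ and $(y-a_2)G$ lie in $[M,\bar s]$ and are transversal at $a$, a contradiction. Hence $B_0=A$.
\end{proof}

\section{Beyond the catalecticant bound for forms in three variables}\label{beyond}

From now on we fix $0<\varepsilon\le1/2$ and an integer $t$, sufficiently large in terms of $\varepsilon$. We put
$$j=\lfloor(1-\varepsilon/8)t\rfloor,\qquad q_0=(1-\varepsilon/2)t^2/6.$$
We begin with the condition that will be tested on each residue class.

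\begin{defn}
A weighted set $(A,\lambda)$ over $\kk$ is \emph{good} if $\ell(A)\le q_0$, the scheme $2A$ is independent in degree $j$, and every $t$-rival $\rho$ satisfies $e(\rho)\ge m(\rho)-4t$, where
$$m(\rho)=\min\Big\{\frac{\varepsilon t^2}{12},\ \frac{ct+\ell(A_\rho)}3\Big\}.$$
\end{defn}

\begin{prop}\label{good}
For each $0\le q\le q_0$ there is a nonzero polynomial $\Phi_q$ in $3q$ variables, with integer coefficients, having the following property. Over any algebraically closed field, a list of $q$ triples $(a_1,a_2,\lambda_a)$ at which $\Phi_q$ does not vanish is a good weighted set.
\end{prop}
\begin{proof}
A rival with $\ell(Z)>t^2$ satisfies the required inequality. The remaining rivals are parametrized by a constructible subset of a scheme of finite type over $\Z$. By Chevalley's theorem, the lists which are not good weighted sets form a constructible subset of $\mathbb A^{3q}_\Z$. So it is enough to prove that a general complex list is good.

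We have $3q_0\le N(j)$, so $2A$ is independent in degree $j$. Let $\rho=(C,Z,\omega)$ be a $t$-rival with $\ell(Z)\le t^2$. Let $u$ be the number of points of $A$ in $Z$, and put $h=h_{2Z}(t-2c-3)$. The triple $\rho$ determines these $u$ points, and the weights on $A'_\rho$, up to finitely many choices. As the list is general, part 1 of Proposition \ref{count} gives
$$3\ell(Z)-h+N(c)\ge2u+\ell(A'_\rho)\ge3\ell(A'_\rho).$$
Hence
\begin{equation}\label{ex}
e(\rho)\ge c(t-c)+\tfrac13(h-N(c))-\ell(A_\rho).
\end{equation}

Let $\beta\le t$ be the least degree of a nonzero form through the $u$ points. By generality $u<N(\beta)$ and $\ell(A_\rho)\le u+N(c)$. By part 2 of Proposition \ref{count},
$$h\ge\min\{N(t-2c-3),\,N(2\beta-1)\}\ge\min\big\{\tfrac12(t-2c)^2-\tfrac32t,\ 4u-5t\big\}.$$
We insert this in \eqref{ex}, using $c<t/3$ and $N(c)\le c^2/2+t$. If the minimum is the first term, then
$$e(\rho)\ge\frac{t^2}6+\frac{ct}3-\frac{c^2}2-q_0-t\ge\frac{\varepsilon t^2}{12}-t.$$
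If it is the second term, then
\[e(\rho)\ge c\Big(t-\frac{11c}6\Big)+\frac{\ell(A_\rho)}3-4t\ge\frac{ct+\ell(A_\rho)}3-4t.\qedhere\]
\end{proof}

We fix the polynomials $\Phi_q$ once and for all. They depend only on $\varepsilon$ and $t$.

\begin{nota}\label{cells}
Put $D=d+3$ and $d'=\lfloor(1-\varepsilon/4)d\rfloor$. Let $p\equiv1\pmod4$ be a prime with
$$(t-1)p<D\le tp.$$
It exists for all large $d$, by the prime number theorem for arithmetic progressions. Fix an embedding of the Gaussian integers in $\Z_p$.

Let $(A,\lambda)$ be a weighted set whose coordinates and weights are Gaussian integers. A \emph{cell} is an element $v\in\{0,\dots,p-1\}^2$. It contains the points $a\in A$ with $a\equiv v\pmod p$. Their triples $((a-v)/p,\lambda_a)$, reduced modulo $p$, form a list $A_v$. We say that the cell \emph{passes} if this list has $q\le q_0$ members and $\Phi_q(A_v)\ne0$. Otherwise it \emph{fails}.
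\end{nota}

\begin{thm}\label{global}
Let $(A,\lambda)$ be as above, with $r=\ell(A)\le d^2/6$. Assume that:
\begin{itemize}
\item[(i)] $2A$ is independent in degree $d'$;
\item[(ii)] at most $p^2/t$ cells fail, and together they contain at most $tp^2$ points.
\end{itemize}
Then the form \eqref{T} is identifiable over $\C$, it has rank and border rank $r$, and it is a smooth point of $\sigma_r$.
\end{thm}

The rest of the section contains the proof. By Theorem \ref{smooth}, we may assume that there is a nontrivial $D$-rival $\rho=(C,Z,\omega)$ over $\C$ with $e(\rho)\le0$, and we look for a contradiction. Take $\cE$, $M_n$ and $s$ from Proposition \ref{serre}. Put
$$A_1=A'_\rho,\qquad A_2=A_\rho\setminus A'_\rho,\qquad w=2\ell(A_1)+\ell(A_2),$$
so that $c(D-c)+\ell(Z)\le w$.

\begin{claim}\label{chi}
For all $n\ge jp$ we have $\dim M_n\ge N(n)+N(n-D)-w$.
\end{claim}
\begin{proof}
By \eqref{N2}, the right side is at most $\chi(\cE(n-c))$. So it suffices to prove the vanishing of $H^2(\cE(n-c))$, which is dual to $H^0(\cE(D-c-n-3))$. For large $t$ we have $D-jp\le\varepsilon D/7$. Let $\alpha$ be the least integer with $H^0(\cE(\alpha))\ne0$, and suppose $\alpha\le\varepsilon D/7$.

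A nonzero section of $\cE(\alpha)$ has finitely many zeros, so $c_2(\cE(\alpha))=\ell(Z)-\alpha(D-2c-\alpha)\ge0$. Since $\alpha<D-2c$, the section maps to a nonzero form of degree $\alpha$ through $Z$. By (i) and \eqref{oncurve},
$$\alpha(D-\alpha)+c(D-c-2\alpha)\le c(D-c)+\ell(Z)\le w\le(\alpha+c/2)(d'+1).$$
But $D-\alpha>d'+1$ and $D-c-2\alpha>D/2$. Hence $\alpha=c=0$, and $\rho$ is trivial.
\end{proof}

Take $K\supset\mathbb Q_p$ as in Notation \ref{lattices}. Embed $\C$ in $K$, as an abstract field, compatibly with the embedding of the Gaussian integers, and extend scalars to $K$. For each cell $v$ use the coordinates
$$x_v=(x-v_1)/p,\qquad y_v=(y-v_2)/p.$$
We replace $s$ by $s/p$. Then the conditions $R(a,\lambda_a)$ hold with the Jacobians taken in the new coordinates.

From now on $n=\lceil t^{4/3}\rceil\ge20t$. Proposition \ref{langton} applies to $V=M_{np}$, because
$$N(np-c)-N(np+c-D)\ge(D-2c)(np-D/2)>2r\ge\ell(Z).$$
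Fix the resulting lattices. Let $s_v\in\F_v^2$ be the reduction of $s$, and let $M_v^i\subset\F_v^2$ be the projection of $\overline{M_{ip}}$. For every $i$,
\begin{equation}\label{sum}
\dim M_{ip}\le\sum_v\dim M_v^i.
\end{equation}
When we work in a cell, $P_i$ refers to the variables $x_v,y_v$.

\begin{claim}\label{red}
For every cell $v$ and all $i,i'$ we have
$$P_1M_v^i\subset M_v^{i+1},\qquad[M_v^i,s_v]\subset P_i,\qquad[M_v^i,M_v^{i'}]\subset P_{i+i'-t}.$$
Moreover, for every line $L$ containing $s_v$,
\begin{equation}\label{half}
\dim(M_v^{n-2}\cap L)\le\dim M_v^n/(M_v^n\cap L).
\end{equation}
\end{claim}
\begin{proof}
We use a basis of the kind introduced by Amice \cite{Am}. Let $f(x)=x(x-1)\cdots(x-p+1)/p$. In each cell, $f(x)$ and $f(y)$ reduce to $-x_v$ and $-y_v$. This gives the first inclusion.

The polynomials $f(x)^\alpha f(y)^\beta x^\gamma y^{\gamma'}$, with $0\le\gamma,\gamma'<p$, form a basis of $K[x,y]$ compatible with the degree. Their reductions $(\pm v_1^\gamma v_2^{\gamma'}x_v^\alpha y_v^\beta)_v$ are linearly independent. So this basis is orthonormal for $\max_v|\cdot|_v$. Consequently, a polynomial of degree $m$ which is integral in all cells has reductions of degree at most $m/p$. As $\lceil D/p\rceil=t$, the other two inclusions follow from Proposition \ref{serre}.

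Finally, consider $\prod_{i\ne v_1}(x-i)\prod_{i\ne v_2}(y-i)$, where $0\le i<p$. It has degree less than $2p$. It reduces to a nonzero constant in the cell $v$ and to $0$ in the others. Multiplication by it shows that $M_v^{n-2}\subset\overline V$. So \eqref{half} follows from Proposition \ref{langton}.
\end{proof}

We now make the first count, in degree $(n-2)p$. By Claim \ref{red}, Proposition \ref{local} applies in every cell to $M_v^n$ and $s_v$, with $t$ in place of $D$ and with $\mu=\dim M_v^{n-2}$. Call $\delta_v$ the corresponding value of $\delta$, and note that $\eta\le32t^{4/3}$.

In a cell which fails we use the empty weighted set, and we get $\delta_v\ge-\eta$. In a cell which passes we use the good weighted set $A_v$, with $A_0=\emptyset$ and with the reductions $A_{1,v},A_{2,v}$ of the points of $A_1,A_2$ in that cell. Put $w_v=2\ell(A_{1,v})+\ell(A_{2,v})$. In case (a) put $m_v=\varepsilon t^2/12$. In case (b) put $m_v=m(\rho_v)$, where $\rho_v$ is the resulting $t$-rival. In both cases
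$$\delta_v\ge w_v+m_v-4t-\eta.$$
In case (a) this uses $\ell(A_v)\le t^2/6$, and in case (b) it is the definition of a good set. Write $\sum'$ for sums over the cells which pass. By (ii),
\begin{equation}\label{w}
w\le\textstyle\sum' w_v+2tp^2.
\end{equation}

\begin{claim}\label{first}
We have $\sum'm_v\le50\,t^{4/3}p^2$.
\end{claim}
\begin{proof}
By \eqref{sum} and Claim \ref{chi},
$$\sum_v\dim M_v^{n-2}\ge\frac{p^2}2\big((n-2)^2+(n-2-t)^2\big)-w.$$
Since $N(i)-(i-2)^2/2\le7i/2$, this gives $\sum_v\delta_v\le w+7np^2$. The lower bounds for $\delta_v$ and \eqref{w} now yield $\sum'm_v\le(7n+6t+\eta)p^2$.
\end{proof}

So in most cells the rival $\rho_v$ is almost trivial. We use this in a second count, in degree $jp$, where the global bound has the extra term $N(jp-D)$. First we need a rough estimate which holds in all cells.

\begin{claim}\label{rough}
For every cell $v$ we have $\dim M_v^j\le2t^2$.
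\end{claim}
\begin{proof}
If $M_v^j$ spans $\F_v^2$, the brackets with two of its elements embed it in $P_t\oplus P_t$. If it lies in a line which does not contain $s_v$, the bracket with $s_v$ embeds it in $P_j$. So assume that $0\neq M_v^j\subset L$, with $s_v\in L$.

Write $M_v^j=U\mathbf e$, where $\mathbf e\in L$ and $U\subset P_i$ has no common factor. By Claim \ref{red}, the left side of \eqref{half} is at least $N(n-2-j)$. By the same claim and \eqref{divide}, $[M_v^n,\mathbf e]\subset P_{n+j-t-i}$. Thus \eqref{half} gives $i\le2j+2-t\le t$, and $\dim M_v^j\le N(t)$.
\end{proof}

\begin{claim}\label{second}
If the cell $v$ passes, then $\dim M_v^j+w_v\le N(j)+72\,m_v/\varepsilon$.
\end{claim}
\begin{proof}
If $m_v\ge\varepsilon t^2/24$, this follows from Claim \ref{rough}, because $w_v\le t^2/3$. Otherwise we are in case (b). Let $C_v$ be the form of $\rho_v$, let $c_v$ be its degree, and put $u_v=\ell((A_v)_{\rho_v})$. Then $c_vt+u_v=3m_v<\varepsilon t^2/8$, so $c_v<t-j$.

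If $\varphi s_v/C_v\in M_v^j$, taking brackets with $M_v^n$ and using \eqref{divide} we find $\varphi\in P_{j+c_v-t}=0$. So the bracket with $s_v$ embeds $M_v^j$ in $P_j$. The image is contained in $[M_v^n,s_v]$. Hence it vanishes on $A_{1,v}\cup A_{2,v}$, and on a scheme of length $2$ at all but at most $u_v$ points of $A_{1,v}$. These conditions define a subscheme of $2A_v$ of length at least $w_v-u_v$, which is independent in degree $j$. Therefore $\dim M_v^j\le N(j)-w_v+3m_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
We combine Claim \ref{chi} with \eqref{sum} and \eqref{w}. We use Claims \ref{first} and \ref{second} for the cells which pass, and Claim \ref{rough} for the at most $p^2/t$ cells which fail. The result is
$$N(jp)+N(jp-D)\le\dim M_{jp}+w\le\Big(N(j)+\frac{3600}\varepsilon\,t^{4/3}+4t\Big)p^2.$$
Here $N(jp)\ge j^2p^2/2$ and $N(j)\le j^2/2+2t$. Since $D-jp>(\varepsilon t/8-1)p$, we also have $N(jp-D)\ge(\varepsilon t/8-2)^2p^2/2$. Thus
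$$\frac12\Big(\frac{\varepsilon t}8-2\Big)^2\le\frac{3600}\varepsilon\,t^{4/3}+6t.$$
This is false when $t$ exceeds a sufficiently large absolute multiple of $\varepsilon^{-9/2}$.
\end{proof}

\section{The identifiability of random ternary forms}\label{random}

\subsection{The algorithm}\label{algor}
The input consists of a degree $d$ and a list of $r$ triples $(a_i,b_i,\lambda_i)$ of Gaussian integers, with $1\le r\le(1-\varepsilon)d^2/6$. It represents the form
$$T=\sum_{i=1}^r\lambda_i(a_ix+b_iy+z)^d.$$
The algorithm looks for a prime $p$ as in Notation \ref{cells}, and then it performs two tests.
\begin{enumerate}
\item[1)] \emph{Terracini test}: check that all $\lambda_i$ are nonzero, and that the matrix of the values and first derivatives of the monomials of $P_{d'}$ at the points $(a_i,b_i)$ has rank $3r$.
\item[2)] \emph{Cell test}: sort the triples into cells, evaluate the polynomials $\Phi_q$ modulo $p$, and check condition (ii) of Theorem \ref{global}.
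\end{enumerate}
It accepts if $p$ exists and both tests succeed. Otherwise it is inconclusive.

\begin{thm}\label{main}
For every $0<\varepsilon\le1/2$ there are $d_0$ and $\kappa>0$ such that the algorithm has the following properties.
\begin{itemize}
\item[1.] Its running time is polynomial in $d$ and in the bit size of the input, with an exponent independent of $\varepsilon$.
\item[2.] If it accepts, then $T$ is identifiable over $\C$, it has rank and border rank $r$, and it is a smooth point of $\sigma_r$.
\item[3.] Let $d\ge d_0$. Take any list of $r\le(1-\varepsilon)d^2/6$ triples of Gaussian integers, and add to its $3r$ entries independent uniform elements of $\{1,\dots,H\}$. The result is accepted with probability at least $1-d^4/H-\exp(-\kappa d^2)$.
\end{itemize}
\end{thm}
\begin{proof}
The first test computes the rank of a matrix with $O(d^2)$ rows and columns. The second makes $O(d^2)$ evaluations of fixed polynomials. This proves 1, while 2 is Theorem \ref{global}.

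We prove 3. Since $3r\le N(d')$, by \cite{AH} some maximal minor of the Terracini matrix is a nonzero polynomial in the input. Its product with $\prod\lambda_i$ has degree at most $d^3$. By the Schwartz--Zippel lemma, test 1 fails with probability at most $d^3/H$.

Test 2 depends only on the input modulo $p^2$. Its distribution is within total variation distance $3rp^2/H\le d^4/(2H)$ of the uniform one. So it suffices to show that, for uniform residues, test 2 fails with probability at most $\exp(-\kappa d^2)$.

The number of points in a given cell is binomial, with mean and variance at most $r/p^2\le(1-\varepsilon)t^2/6$. By Chebyshev's inequality, for large $t$ it exceeds $q_0-1$ with probability at most $1/(4t)$. Given the cells of all the points, the lists $A_v$ are uniform over $\F_p$. For large $p$, each $\Phi_q$ vanishes on such a list with probability at most $1/(4t)$. So a given cell fails with probability at most $1/(2t)$, and the same holds for the cell which contains a given member of the list.

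Let $X$ be the number of cells which fail, and $Y$ the number of points in them. We have shown that $\mathbb EX\le p^2/(2t)$ and $\mathbb EY\le r/(2t)\le tp^2/12$. A change of one triple affects at most two cells. So it changes $X$ by at most $2$. It changes $Y$ by at most $t^2$, because $r-Y$ counts the points in the cells which pass. By McDiarmid's inequality \cite{McD},
$$\Pr(X>p^2/t)+\Pr(Y>tp^2)\le2\exp\Big(-\frac{p^4}{8t^2r}\Big).$$
Since $p\ge d/t$ and $r\le d^2/6$, the statement follows.
\end{proof}

\begin{exa}
Start from the zero list and take $H=d^5$. Then the entries of the decomposition are ordinary integers with $O(\log d)$ digits, and the algorithm accepts all but a fraction $O(1/d)$ of these decompositions.

Alternatively, start from any list of $r$ complex triples. Multiply it by a large integer $Q$, round the entries, and perturb them with $H=2d^4$. For large $d$, some of the perturbed lists are accepted. Dividing a list by $Q$ only rescales the form and its variables. Hence the decompositions which the algorithm certifies, after multiplication by a common denominator, are dense in the Euclidean topology.
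\end{exa}

\begin{rem}\label{limits}
Our proof needs $t$ of order $\varepsilon^{-9/2}$, with a large constant, and it obtains the polynomials $\Phi_q$ by elimination. So it does not compete with the tests of \cite{AC1,AC2} in small degree. Unlike those tests, ours is arithmetic: it accepts most integer inputs, but the accepted inputs are not described by a Zariski open condition. We do not know whether such a condition can be checked in polynomial time when $r\ge(1+\varepsilon)d^2/8$. The lengths $r=(1-o(1))r_d$ closest to the generic rank also remain open, as does the case of four or more variables, where the Serre construction is not available for points.
\end{rem}

\end{document}
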